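\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rc{\mathfrak{R}}
\newcommand\RC{\mathrm{RC}}
\newcommand\Ft{\widetilde{F}}

\title{On bases for local Weyl modules and fusion products in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67 (05E10)}
\keywords{current algebra, local Weyl module, Kirillov-Reshetikhin module, fusion product, rigged configuration, quasi-particle}

\begin{document}
\begin{abstract}
We construct explicit bases for the local Weyl modules of the current algebra of an arbitrary complex simple Lie algebra. The construction applies more generally to every fusion product of Kirillov-Reshetikhin modules, and so to a family of affine Demazure modules of every level. The bases are parametrized by rigged configurations together with patterns, and each basis vector is given by a closed formula as a monomial in quasi-particles applied to the generator.

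The main point is to keep negative powers of the loop variable out of these monomials. We achieve this by interleaving the colors of the quasi-particles along a periodic word that builds up the coroot of the highest root.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
\noindent
The subject of this paper is the problem of writing down bases for local Weyl modules. Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex simple Lie algebra and $\g[t]=\g\otimes\C[t]$ its current algebra, graded by the degree in~$t$. For a dominant integral weight $\lambda$, the \emph{local Weyl module} $W(\lambda)$ of Chari-Pressley~\cite{cp} is the largest finite dimensional $\g[t]$-module generated by a vector $w$ with
\begin{equation}\label{e:hw}
\n^+[t]\,w=0,\qquad (H\otimes t^s)\,w=\delta_{s,0}\,\langle\lambda,H\rangle\,w\quad\text{for $H\in\h$ and $s\geq0$.}
\end{equation}
We have $W(\lambda)=U(\n^-[t])\,w$. The problem is to name, in closed form, elements of $U(\n^-[t])$ that produce a basis from~$w$.

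This was done for $\mathfrak{sl}_2$ by Chari-Pressley~\cite{cp}, in type $A$ by Chari-Loktev~\cite{cl}, and in type $C$ by Ravinder~\cite{ra}, who raised the question for all the classical types. Their bases consist of Poincar\'e-Birkhoff-Witt (PBW) monomials, with the powers of $t$ governed by partitions that fit into rectangles. The proofs in \cite{cl,ra} go by induction on the rank, using filtrations by smaller local Weyl modules. Such filtrations need not exist in the orthogonal case (see~\S\ref{ss:pbw}). In general type, bases can be extracted from the decomposition procedure of Feigin-Makedonskyi~\cite{fm}, but that is a recursion through modules for the Iwahori subalgebra, along quantum alcove paths.

The same problem makes sense for fusion products of Kirillov-Reshetikhin (KR) modules, of which local Weyl modules are special cases. For $\mathfrak{sl}_2$, monomial bases of these are given by Chari-Venkatesh~\cite{cv}. For general~$\g$, their graded characters are known, by work of Ardonne-Kedem~\cite{ak} and Di~Francesco-Kedem~\cite{dfk}, and so are defining relations, by work of Naoi~\cite{na2}.

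Our main result, Theorem~\ref{t:main}, gives a basis for every fusion product of KR modules, for every~$\g$. To describe it, let $f_i$ be the Chevalley generators of~$\n^-$, and let $x_i(r,d)$ be the coefficient of $y^d$ in $(\sum_{s\geq0}(f_i\otimes t^s)y^s)^r$. The basis vectors have the form
\[ u\cdot x_{i_1}(r_1,d_1)\cdots x_{i_p}(r_p,d_p)\,w. \]
The triples $(i_b,r_b,d_b)$ are read off from a rigged configuration. The factor $u$ runs over monomials in the $f_i$ that give a basis of the irreducible $\g$-module whose highest weight is the weight of the configuration. To our knowledge, no basis of this explicit kind was available for the local Weyl modules of types $B$, $D$, $E$, $F$, $G$, or for general fusion products of KR modules beyond rank one. Note that the $x_i(r,d)$ are in general sums of PBW monomials; see~\S\ref{ss:pbw} for what this leaves open.

We use two ideas from earlier work. The first is to realize linear forms as symmetric Laurent polynomials and restrict these to diagonals. It is due to Stoyanovsky-Feigin~\cite{sf}, and was applied to fusion products in~\cite{ak} (see also~\cite{na2}). The second is to use coefficients of powers of currents, or \emph{quasi-particles}, as building blocks. It is due to Georgiev~\cite{ge}, in the setting of principal subspaces, and was extended to the other types by Butorac and Ko\v{z}i\'c (see~\cite{bk} and its references). Both methods work with currents that involve all powers of~$t$, including the negative ones, which do not act on $W(\lambda)$. In particular, the argument of~\cite{ak} bounds a dimension but does not exhibit vectors in the module. What is new here is an ordering of the quasi-particles (\S\ref{ss:word}), and a procedure for peeling them off a linear form one at a time (\S\ref{s:proof}), which together make the negative powers drop out.

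The combinatorics is set up in~\S\ref{s:notation}. In~\S\ref{s:bases} we state the theorem and reduce it to a spanning statement, using the known formula for tensor product multiplicities of KR modules. The spanning statement is proved from first principles in \S\ref{s:poly} and~\S\ref{s:proof}. Some consequences are collected in~\S\ref{s:conseq}.

\section{Notation}\label{s:notation}
\noindent
Our purpose in this section is to attach to each rigged configuration $\rc$ an element $\rho_\rc$ of $U(\n^-[t])$. Rigged configurations go back to Kirillov-Reshetikhin~\cite{kr}; our vacancy numbers are those of \cite{hkoty,dfk}.

\subsection{The Lie algebra}
Let $I$ index the simple roots $\alpha_i$ and the fundamental weights $\varpi_i$ of~$\g$. Elements of $I$ are called \emph{colors}. Put $C_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, so that $(\operatorname{ad}f_i)^{1-C_{ij}}f_j=0$ for $i\neq j$. Colors $i$ and $j$ are \emph{adjacent}, written $i\sim j$, if $C_{ij}<0$. The highest root is $\theta$, and $V(\mu)$ is the irreducible $\g$-module of highest weight~$\mu$. From now on we write $\n$ for~$\n^-$.

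\subsection{Strings and configurations}\label{ss:strings}
A \emph{string} is a pair $\sigma=(i,r)$ consisting of a color $i$ and a \emph{length} $r\geq1$. For strings $\sigma=(i,r)$ and $\tau=(j,k)$, set
\begin{equation}\label{e:int}
(\sigma|\tau):=\begin{cases}2\min(r,k)&\text{if $i=j$,}\\ -\min(|C_{ij}|\,k,\ |C_{ji}|\,r)&\text{if $i\neq j$.}\end{cases}
\end{equation}
This is symmetric in $\sigma$ and $\tau$. A \emph{configuration} is a finite multiset $\nu$ of strings. We write $m_\sigma$ for the multiplicity of $\sigma$ in~$\nu$.

Fix a sequence $R$ of pairs $(j_1,\ell_1),\ldots,(j_m,\ell_m)$, with $j_q\in I$ and $\ell_q\geq1$. Put
\[ \lambda:=\sum_{q=1}^m\ell_q\varpi_{j_q},\qquad N_i(r):=\sum_{q:\,j_q=i}\min(r,\ell_q). \]
The \emph{weight} of a configuration $\nu$ is $\lambda-\sum_{(i,r)\in\nu}r\alpha_i$. Its \emph{vacancy number} at a string $\sigma=(i,r)$ is
\begin{equation}\label{e:vac}
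P_\nu(\sigma):=N_i(r)-\sum_{\tau\in\nu}(\sigma|\tau).
\end{equation}
Sums over $\nu$ are taken with multiplicity.

\subsection{Rigged configurations}\label{ss:rc}
A \emph{rigged configuration} for $R$ is a configuration $\nu$ in which every copy of every string $\sigma$ carries an integer $J$, its \emph{rigging}, with $0\leq J\leq P_\nu(\sigma)$. Copies of the same string are not distinguished, so their riggings form a partition with at most $m_\sigma$ parts, each at most $P_\nu(\sigma)$. The set of rigged configurations is denoted $\RC(R)$.

\begin{lemma}\label{l:vac}
If $\nu$ underlies a rigged configuration, then $P_\nu(\sigma)\geq0$ for all strings $\sigma$, whether or not they occur in~$\nu$. Moreover the weight $\mu$ of $\nu$ is dominant.
\end{lemma}
\begin{proof}
Fix $i$, and regard $P_\nu(i,r)$ as a function of a real variable $r\geq0$. It vanishes at $0$ and is non-negative at the lengths of the strings of color $i$ in~$\nu$. These points cut $[0,\infty)$ into intervals, on each of which the function is concave. It is therefore non-negative on the bounded intervals. On the unbounded one it is eventually equal to the constant $\langle\mu,\alpha_i^\vee\rangle$, and so is non-decreasing.
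\end{proof}

\subsection{The color word}\label{ss:word}
Choose a long simple root $\beta_1=\alpha_{\kappa_1}$. If the long positive root $\beta_k$ is not dominant, choose a color $\kappa_{k+1}$ with $\langle\beta_k,\alpha_{\kappa_{k+1}}^\vee\rangle<0$, and let $\beta_{k+1}$ be the reflection of $\beta_k$ in $\alpha_{\kappa_{k+1}}$. Since $\beta_k$ is long, we have
\[ \langle\alpha_{\kappa_{k+1}},\beta_k^\vee\rangle=-1\qquad\text{and}\qquad\beta_{k+1}^\vee=\beta_k^\vee+\alpha^\vee_{\kappa_{k+1}}. \]
The process ends at $\beta_L=\theta$ for some~$L$. Then $\theta^\vee=\alpha_{\kappa_1}^\vee+\cdots+\alpha_{\kappa_L}^\vee$, so every color occurs among $\kappa_1,\ldots,\kappa_L$. Extend this sequence periodically, by $\kappa_{q+L}=\kappa_q$. The infinite sequence $\kappa_1,\kappa_2,\ldots$ is the \emph{color word}; it is fixed once and for all.

For example, in type $A_n$ we may take the period $1,2,\ldots,n$. In type $D_4$, with central node $2$, we may take $2,1,3,4,2$. In type $G_2$, with $\alpha_2$ long, the period is $2,1,2$.

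The property of the color word that we need is:
\begin{equation}\label{e:word}
\langle\alpha_{\kappa_q},\ \alpha^\vee_{\kappa_1}+\cdots+\alpha^\vee_{\kappa_{q-1}}\rangle\ \geq\ -1\qquad\text{for all $q\geq1$.}
\end{equation}
Indeed, if $q-1=aL+k$ with $0\leq k<L$, the sum of coroots equals $a\theta^\vee+\beta_k^\vee$ (with $\beta_0^\vee:=0$), and $\theta^\vee$ is dominant.

\subsubsection{Placements}
A \emph{placement} is an assignment of finitely many strings to distinct positions of the color word such that, for every $i$, the strings of color $i$ occupy the first few occurrences of~$i$. We list the strings of a placement from left to right as $\sigma_b=(i_b,r_b)$, $1\leq b\leq p$.

\begin{lemma}\label{l:place}
In a placement, fix $b$, and let $k\geq1$ be such that $r_a\geq k$ whenever $a<b$ and $i_a=i_b$. Then
\[ k+\sum_{a<b}\big(\sigma_a\,\big|\,(i_b,k)\big)\ \geq\ 0. \]
\end{lemma}
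\begin{proof}
By (\ref{e:int}) and the hypothesis, $(\sigma_a|(i_b,k))\geq k\langle\alpha_{i_b},\alpha_{i_a}^\vee\rangle$ for $a<b$. The unoccupied positions to the left of $\sigma_b$ have colors $j\neq i_b$, for which $\langle\alpha_{i_b},\alpha_j^\vee\rangle\leq0$. Thus the sum is at least $k$ times the left hand side of (\ref{e:word}), taken at the position of~$\sigma_b$.
\end{proof}

\subsection{The monomial of a rigged configuration}\label{ss:monomial}
For a string $(i,r)$ and an integer $d$, define the \emph{quasi-particle}
\[ x_i(r,d):=\sum_{\substack{s_1,\ldots,s_r\geq0\\ s_1+\cdots+s_r=d}}(f_i\otimes t^{s_1})\cdots(f_i\otimes t^{s_r})\ \in\ U(\n[t]). \]
Let $\rc\in\RC(R)$. For each color, arrange its strings by weakly decreasing length, and those of equal length by weakly increasing rigging. Put them, in this order, at the successive occurrences of that color in the color word. This is the \emph{standard placement} of~$\rc$. If it reads $\sigma_1,\ldots,\sigma_p$, with riggings $J_1,\ldots,J_p$, we define
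\begin{equation}\label{e:rho}
d_b:=J_b+r_b+\sum_{a<b}(\sigma_a|\sigma_b),\qquad\qquad
\rho_\rc:=x_{i_1}(r_1,d_1)\cdots x_{i_p}(r_p,d_p).
\end{equation}
Lemma~\ref{l:place} shows that $d_b\geq0$. Since $(\sigma_b|\sigma_b)=2r_b$, the degree of $\rho_\rc$ is $\sum_bJ_b+\frac12\sum_{a,b}(\sigma_a|\sigma_b)$, the usual \emph{cocharge} of~$\rc$.

\section{Bases for fusion products}\label{s:bases}
\noindent
In this section we state the main theorem and deduce it from Proposition~\ref{p:key}, whose proof is deferred. We begin with the facts about KR modules that are taken from the literature.

\subsection{KR modules}\label{ss:kr}
For $j\in I$ and $\ell\geq1$, let $K(j,\ell)$ be the graded limit of the KR module of the quantum loop algebra with highest weight $\ell\varpi_j$ (see \cite{ch,na2}). It is a finite dimensional graded $\g[t]$-module with the same $\g$-character as the quantum module. It is generated by a vector $v$ of grade $0$ that satisfies (\ref{e:hw}) with weight $\ell\varpi_j$, and also
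\begin{equation}\label{e:kr}
f_j^{\ell+1}v=0,\qquad (f_i\otimes t^s)\,v=0\quad\text{unless $(i,s)=(j,0)$.}
\end{equation}
The following is the combinatorial Kirillov-Reshetikhin conjecture. It was proved by Di~Francesco-Kedem~\cite{dfk}, using results of Nakajima~\cite{nak}, Hernandez~\cite{he}, and Hatayama et al.~\cite{hkoty}.

\begin{theorem}\label{t:kr}
For $\mu$ dominant, the multiplicity of $V(\mu)$ in $K(j_1,\ell_1)\otimes\cdots\otimes K(j_m,\ell_m)$ is
\[ \sum_\nu\ \prod_\sigma\binom{m_\sigma+P_\nu(\sigma)}{m_\sigma}, \]
the sum being over the configurations $\nu$ of weight $\mu$ all of whose vacancy numbers are non-negative.
\end{theorem}
\noindent
By Lemma~\ref{l:vac}, this is the number of elements of $\RC(R)$ of weight~$\mu$.

\subsection{Fusion products}\label{ss:fusion}
Let $z_1,\ldots,z_m$ be distinct complex numbers. Let $T$ be the tensor product of the pull-backs of the $K(j_q,\ell_q)$ under $t\mapsto t+z_q$. It is generated by the tensor product $v$ of the generators, and so is filtered by the subspaces $U(\g[t])_{\leq d}\,v$. The associated graded module is the \emph{fusion product} of Feigin-Loktev~\cite{fl}. We denote it by $F=F(R)$, and the image of $v$ in it by~$w$. The vector $w$ satisfies (\ref{e:hw}), so $F=U(\n[t])w$. As $\g$-modules, $F$ and $T$ are isomorphic.

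There are two special cases to keep in mind. If all $\ell_q$ equal $1$, then $F$ is the local Weyl module $W(\lambda)$ \cite{fol,na1}. If $\g$ is simply laced and all $\ell_q$ equal $\ell$, then $F$ is the $\g$-stable affine Demazure module of level $\ell$ and highest weight~$\lambda$ \cite{fol}.

The relations in the next lemma are among the defining relations found in~\cite{na2}. We need only that they hold, which is easy to check.

\begin{lemma}\label{l:rel}
In $F$ we have $x_i(r,d)\,w=0$ for $d>N_i(r)-r$.
\end{lemma}
\begin{proof}
Let $f^{(q)}$ denote $f_i$ acting on the $q$th factor of~$T$. By (\ref{e:kr}),
\[ \sum_{d\geq0}y^d\,x_i(r,d)\,v=\Big(\sum_{q:\,j_q=i}\frac{f^{(q)}}{1-z_qy}\Big)^r v, \]
and only powers of $f^{(q)}$ up to $\min(r,\ell_q)$ contribute. After multiplication by $\prod_{q:\,j_q=i}(1-z_qy)^{\min(r,\ell_q)}$, the right hand side becomes a polynomial in $y$ of degree at most $N_i(r)-r$. So, for $d>N_i(r)-r$, the vector $x_i(r,d)v$ is a linear combination of the $x_i(r,d')v$ with $d'<d$.
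\end{proof}

\subsection{The main theorem}\label{ss:main}
For each dominant weight $\mu$, fix a set $\mathcal B(\mu)$ of weight vectors in $U(\n)$ that, applied to a highest weight vector, give a basis of $V(\mu)$. An explicit choice in every type is Littelmann's~\cite{li}: the monomials in the $f_i$, taken along a reduced word for the longest element of the Weyl group, whose exponents form a string pattern for~$\mu$.

\begin{theorem}\label{t:main}
Let $\g$ be any complex simple Lie algebra and $F=F(R)$ any fusion product of KR modules.
\begin{enumerate}[(A)]
\item The images of the vectors $\rho_\rc w$, $\rc\in\RC(R)$, form a basis of $F/\n F$.
\item The vectors $u\,\rho_\rc w$, where $\rc\in\RC(R)$ and $u\in\mathcal B(\mu)$ with $\mu$ the weight of $\rc$, form a basis of~$F$.
\end{enumerate}
In particular, taking $N_i(r)=\langle\lambda,\alpha_i^\vee\rangle$ for all $r\geq1$, we get a basis of the local Weyl module $W(\lambda)$.
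\end{theorem}
\noindent
Here are the monomials $\rho_\rc$ of the rigged configurations of weight $0$ in some small cases.
\begin{itemize}
\item For $\mathfrak{sl}_2$ and $W(4\varpi)$, there are two such: one string of length $2$, or two of length~$1$. The monomials are $(f\otimes t)^2+2f\,(f\otimes t^2)$ and $(f\otimes t)(f\otimes t^3)$.
\item For $D_4$ and $W(\varpi_2)$, there is one, with five strings of length $1$. Its monomial is $(f_2\otimes t)f_1f_3f_4f_2$.
\item For $G_2$ and $W(\varpi_2)$, there is one, with strings $(2,1),(1,3),(2,1)$. Its monomial is $(f_2\otimes t)f_1^3f_2$.
\item For $\mathfrak{sl}_3$ and $W(3\varpi_1)$, there is one, with strings $(1,1),(2,1),(1,1)$. Its monomial is $(f_1\otimes t)f_2(f_1\otimes t^2)$.
\end{itemize}
The last case shows why the colors are interleaved. Had we grouped the strings by color, in the order $1,1,2$, formula (\ref{e:rho}) would have given the exponents $1,3,-1$.

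\subsubsection{The key proposition}
The substance of the theorem is the following statement.

\begin{proposition}\label{p:key}
Let $\xi$ be a non-zero linear form on $F/\n F$, supported in a single weight and grade. Then $\xi(\rho_\rc w)\neq0$ for some $\rc\in\RC(R)$.
\end{proposition}

\subsubsection{Proof of Theorem~\ref{t:main}, given the proposition}
The vectors $\rho_\rc w$ are homogeneous for weight and grade, so by the proposition their images span $F/\n F$. The dimension of the $\mu$-weight space of $F/\n F$ is the multiplicity of $V(\mu)$ in~$F$. By Theorem~\ref{t:kr} this is the number of $\rc$ of weight $\mu$, and (A) follows.

For $\rc$ of weight $\mu$, write $\rho_\rc w=v_\rc+v'_\rc$, with $\n^+v_\rc=0$ and $v'_\rc\in\n F$, both of weight~$\mu$. By (A), the $v_\rc$ form a basis of the space of $\n^+$-invariants, so the vectors $uv_\rc$ form a basis of~$F$. The vector $v'_\rc$, and with it $uv'_\rc$, lies in the sum of the isotypic components of highest weights strictly greater than~$\mu$. The vectors $u\rho_\rc w$ are thus related to the $uv_\rc$ by a unitriangular matrix, which proves~(B). \hfill$\Box$

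\section{Linear forms as Laurent polynomials}\label{s:poly}
\noindent
We now prepare for the proof of Proposition~\ref{p:key}. Lemmas~\ref{l:poly} and~\ref{l:zeros} are versions of facts from \cite{sf,ak}; we prove them in the form required here. The outcome of the section is Lemma~\ref{l:step}, which tells us what happens when one quasi-particle is peeled off.

\subsection{The induced module}\label{ss:induced}
Let $\n^{<}:=\n\otimes t^{-1}\C[t^{-1}]$, and put
\[ \Ft:=U(\n\otimes\C[t,t^{-1}])\otimes_{U(\n[t])}F\ =\ F\oplus\n^{<}\Ft, \]
the decomposition being a consequence of the PBW theorem. The space $\Ft$ has a weight decomposition and a grading, and its grades are bounded above. It is spanned by the products of the operators $f_i\otimes t^s$, $s\in\Z$, applied to~$w$.

By a \emph{form} we mean a linear form on $\Ft$ supported in a single weight and grade. If the weight is $\lambda-\sum k_i\alpha_i$, we say that the form has \emph{type} $(k_i)_{i\in I}$.

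For $a\in\n$, let $a(x):=\sum_{s\in\Z}(a\otimes t^s)x^s$. Write $a(x)=a^+(x)+a^-(x)$, where $a^+$ collects the terms with $s\geq0$. On any vector of $\Ft$, only finitely many terms of $a^+(x)$ are non-zero. As the coefficients of $f_i(x)$ commute with each other, the power
\[ f_i(y)^r=:\sum_{d\in\Z}X_i(r,d)\,y^d \]
is well defined on~$\Ft$. The operator $X_i(r,d)$ is given by the same sum as $x_i(r,d)$, but with the $s_1,\ldots,s_r$ ranging over all integers.

\subsection{The polynomial of a form}
Let $\xi$ be a form of type $(k_i)$. Introduce $k_i$ variables of color $i$, for each~$i$. Fix a total order on~$I$, and let $\Delta$ be the product of the differences $x-x'$, over all pairs of variables $x$, $x'$ with adjacent colors $i<j$ respectively. List all the variables in some order as $x_1,\ldots,x_K$, with colors $c_1,\ldots,c_K$, and set
\begin{equation}\label{e:G}
G_\xi:=\Delta\cdot\xi\big(f_{c_1}(x_1)\cdots f_{c_K}(x_K)\,w\big).
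\end{equation}

\begin{lemma}\label{l:poly}
The series $G_\xi$ has the following properties.
\begin{enumerate}[(a)]
\item It does not depend on the order of the list. It is a Laurent polynomial, symmetric in the variables of each color.
\item It is zero only if $\xi=0$.
\item For $i\sim j$, it vanishes when $1+|C_{ij}|$ variables of color $i$ are set equal to a variable of color~$j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a,b\in\n$ we have $[a(x),b(y)]=[a,b](y)\sum_{s\in\Z}(x/y)^s$, which is killed by $x-y$. This gives the independence of the order, and hence the symmetry. The series is homogeneous, because $\xi$ is supported in one grade. The exponents of the variable listed last are bounded above, and any variable may be listed last. This proves~(a).

If $\xi\neq0$, the second factor in (\ref{e:G}) is non-zero for some order. Since the grades of $\Ft$ are bounded above, this factor is a Laurent monomial times a power series in $x_1/x_2,\ldots,x_{K-1}/x_K$. So is $\Delta$, and power series rings are integral domains. This proves~(b).

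For (c), we use the identity
\[ (y-x)\,a(x)b(y)\,w=(y-x)\big(a^-(x)b(y)+b(y)a^+(x)\big)w+y\,[a,b](y)\,w. \]
On the right, the exponents of both $x$ and $y$ are bounded above in every term. We may therefore set $x=y$, and the result is $y\,[a,b](y)w$. Now let $c=1+|C_{ij}|$, and list the variables so that the product in (\ref{e:G}) ends with $f_i(x'_c)\cdots f_i(x'_1)f_j(y)w$. Each $y-x'_a$ divides~$\Delta$. Setting $x'_1,\ldots,x'_c$ equal to $y$ in turn, we arrive at an expression that is linear in $((\operatorname{ad}f_i)^cf_j)(y)w$, which is zero.
\end{proof}

\subsection{Restriction to strings}
For a string $\sigma=(i,r)$, let $G_\xi^\sigma$ be the result of setting $r$ variables of color $i$ in $G_\xi$ equal to a new variable~$y$. It is understood to be $0$ if $r>k_i$. Similarly, $G_\xi^{\sigma,\tau}$ denotes the result of doing this for two strings, using disjoint sets of variables and new variables $y$ and $z$; and so on for more strings. Define
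\[ o(\xi,\sigma):=\text{the lowest exponent of $y$ in $G_\xi^\sigma$}\qquad(\text{$\infty$ if $G_\xi^\sigma=0$}). \]
Let $A_i$ denote the set of variables whose color is adjacent to~$i$.

\begin{lemma}\label{l:ends}
Let $\xi$ be a form and $\sigma=(i,r)$ a string.
\begin{enumerate}[(a)]
\item $o(\xi,\sigma)$ is the least $d$ such that the form $\xi':=\xi\circ X_i(r,d)$ is non-zero. If it is finite, then for this $d$,
\[ G_{\xi'}=\pm\Big(\prod_{x\in A_i}x^{-r}\Big)\cdot\big(\text{coefficient of $y^d$ in $G_\xi^\sigma$}\big). \]
\item Every exponent of $y$ in $G_\xi^\sigma$ is at most $N_i(r)-r+r|A_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r>k_i$, then $G_\xi^\sigma$ and all the $\xi\circ X_i(r,d)$ vanish, so assume $r\leq k_i$. Listing the $r$ variables first in (\ref{e:G}), we get
\[ G_\xi^\sigma=\pm\prod_{x\in A_i}(x-y)^r\cdot\sum_d y^d\,G_{\xi\circ X_i(r,d)}. \]
In the sum, $d$ is bounded below, since the grades of $\Ft$ are bounded above. Comparing lowest terms in $y$, and using Lemma~\ref{l:poly}(b), we obtain~(a).

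For (b), list the $r$ variables last. The factor $\Delta$ contributes at most $r|A_i|$ to the exponent of~$y$. The vector $f_i(y)^rw$ is a linear combination of the $f_i^-(y)^{r-k}f_i^+(y)^kw$, $0\leq k\leq r$. By Lemma~\ref{l:rel}, the exponents of $y$ in these are at most $-(r-k)+(N_i(k)-k)$, which is at most $N_i(r)-r$.
\end{proof}

\subsubsection{Maximal strings}
Call $\sigma=(i,r)$ \emph{maximal} for $\xi$ if $G_\xi^{(i,r)}\neq0$ and $G_\xi^{(i,r+1)}=0$. If $\xi\neq0$ and $k_i>0$, there is exactly one maximal string of color~$i$, by Lemma~\ref{l:poly}(b). For $\sigma=(i,r)$ and $\tau=(j,k)$, put
\[ e(\sigma,\tau):=\begin{cases}(\sigma|\tau)+rk&\text{if $i\sim j$,}\\ (\sigma|\tau)&\text{otherwise.}\end{cases} \]
This is non-negative, because for $i\sim j$ one of $|C_{ij}|$, $|C_{ji}|$ is~$1$.

\begin{lemma}\label{l:zeros}
If $\sigma$ is maximal for $\xi$, then $(y-z)^{e(\sigma,\tau)}$ divides $G_\xi^{\sigma,\tau}$ for every string~$\tau$.
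\end{lemma}
\begin{proof}
Let $\sigma=(i,r)$ and $\tau=(j,k)$. Multiplying $G=G_\xi$ by a power of the product of all the variables, we may assume that it is a polynomial. There is nothing to prove if $i$ and $j$ are distinct and not adjacent.

Suppose that $j=i$, and let $x$ be a variable of color $i$ that remains in~$G^\sigma$. At $x=y$, the polynomial $G^\sigma$ equals $G^{(i,r+1)}$, which is zero. By symmetry, its derivative with respect to $x$ at $x=y$ equals $\frac1{r+1}\frac{\partial}{\partial y}G^{(i,r+1)}$, which is also zero. Thus $(y-x)^2$ divides~$G^\sigma$. This holds for every such $x$, so $(y-z)^{2k}$ divides $G^{\sigma,\tau}$.

Suppose that $j\sim i$. Let $x_1,\ldots,x_r$ be the variables that are set equal to $y$, and let $x$ be a variable of color~$j$. Expand $G$ in powers of $x_1-x,\ldots,x_r-x$. By Lemma~\ref{l:poly}(c), no monomial in this expansion omits more than $|C_{ij}|$ of these differences. So $G^\sigma$ vanishes to order at least $r-|C_{ij}|$ at $x=y$. This holds for every such $x$, so $G^{\sigma,\tau}$ vanishes to order at least $k(r-|C_{ij}|)$ at $z=y$. Exchanging the roles of $\sigma$ and $\tau$, the order is also at least $r(k-|C_{ji}|)$. The larger of these two numbers is $e(\sigma,\tau)$.
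\end{proof}

\begin{lemma}\label{l:step}
Let $\sigma=(i,r)$ be maximal for $\xi$, let $d=o(\xi,\sigma)$, and let $\xi'=\xi\circ X_i(r,d)$. Then
\[ o(\xi',\tau)\ \geq\ o(\xi,\tau)+(\sigma|\tau)\qquad\text{for every string $\tau$.} \]
\end{lemma}
\begin{proof}
Let $\tau=(j,k)$. By Lemma~\ref{l:ends}(a), $G_{\xi'}^\tau$ is the coefficient of $y^d$ in $G_\xi^{\sigma,\tau}$, multiplied by a signed Laurent monomial. The exponent of $z$ in this monomial is $-rk$ if $i\sim j$, and $0$ otherwise. If $G_\xi^{\sigma,\tau}=0$, then $o(\xi',\tau)=\infty$ and we are done.

Otherwise, write $G_\xi^{\sigma,\tau}=(y-z)^eE$ with $e=e(\sigma,\tau)$, by Lemma~\ref{l:zeros}. Multiplication by $y-z$ changes neither the lowest exponent of $y$ nor that of~$z$. So all exponents of $y$ in $E$ are at least $d$, and all exponents of $z$ in $E$ are at least $o(\xi,\tau)$. The coefficient of $y^d$ in $G_\xi^{\sigma,\tau}$ is therefore $(-z)^e$ times that in~$E$, and its exponents of $z$ are at least $e+o(\xi,\tau)$. The lemma now follows from the definition of~$e$.
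\end{proof}

\section{Proof of the key proposition}\label{s:proof}
\noindent
We construct from $\xi$ a placement of strings and a sequence of integers $J_b$. We then check that these make up a rigged configuration $\rc$, and lastly that $\xi(\rho_\rc w)\neq0$.

\subsection{Peeling off quasi-particles}
Regard $\xi$ as a linear form on $F$, and extend it by zero on $\n^<\Ft$ to a form $\xi_1$. The algebra $\n$ preserves $\n^<\Ft$ and maps $F$ into $\n F$. Thus $\xi_1\circ(f_j\otimes t^s)=0$ for all $j$ and all $s\leq0$. For $d<k$, each term of $X_j(k,d)$ has a factor with $s\leq0$, which can be commuted to the left. By Lemma~\ref{l:ends}(a), this gives
\begin{equation}\label{e:start}
o\big(\xi_1,(j,k)\big)\geq k\qquad\text{for every string $(j,k)$.}
\end{equation}

Now read the color word from left to right. Suppose that we have reached a position of color $i$, and that the current form is $\xi_b\neq0$, of type $(k_j)$. If $k_i=0$, we leave the position unoccupied and move on. If $k_i>0$, we put at this position the maximal string $\sigma_b=(i_b,r_b)$ of color $i_b=i$ for $\xi_b$, and set
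\[ d_b:=o(\xi_b,\sigma_b),\qquad \xi_{b+1}:=\xi_b\circ X_{i_b}(r_b,d_b). \]
The form $\xi_{b+1}$ is non-zero by Lemma~\ref{l:ends}(a), and its type is obtained by subtracting $r_b$ from~$k_i$.

Once a color has been skipped, it is skipped ever after, so we obtain a placement. Every color occurs infinitely often, so after some number $p$ of strings we reach a non-zero form $\xi_{p+1}$ of type~$0$. The $\lambda$-weight space of $\Ft$ is $\C w$, and hence
\begin{equation}\label{e:end}
\xi_{p+1}(w)\neq0.
\end{equation}
Let $\nu$ be the configuration $\{\sigma_1,\ldots,\sigma_p\}$, and put
\[ J_b:=d_b-r_b-\sum_{a<b}(\sigma_a|\sigma_b). \]

\subsection{Lower bounds and the order of the strings}
Repeated use of Lemma~\ref{l:step} gives
\begin{equation}\label{e:iter}
o(\xi_b,\tau)\ \geq\ o(\xi_a,\tau)+\sum_{a\leq c<b}(\sigma_c|\tau)\qquad\text{for $a\leq b$ and every string $\tau$.}
\end{equation}
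We draw three conclusions.
\begin{itemize}
\item Take $a=1$ and $\tau=\sigma_b$. In view of (\ref{e:start}), we get $J_b\geq0$.
\item Suppose that $a<b$ and $i_a=i_b$. If $r_b$ were greater than $r_a$, then $o(\xi_a,\sigma_b)$ would be infinite, by the maximality of $\sigma_a$, and so would~$d_b$. Thus $r_a\geq r_b$.
\item Suppose that $a<b$ and $\sigma_a=\sigma_b$. Taking $\tau=\sigma_b$, we get $d_b\geq d_a+\sum_{a\leq c<b}(\sigma_c|\sigma_b)$, which says that $J_a\leq J_b$.
\end{itemize}

\subsection{Upper bounds}
For $1\leq b\leq p+1$, let $H_b$ be the restriction $G_{\xi_b}^{\sigma_b,\ldots,\sigma_p}$, with $y_c$ the new variable of the string~$\sigma_c$. It is a Laurent polynomial in $y_b,\ldots,y_p$, and $H_{p+1}$ is the non-zero constant~(\ref{e:end}).

By Lemma~\ref{l:ends}(a), the coefficient of $y_b^{d_b}$ in $H_b$ is a signed monomial times $H_{b+1}$, and no lower power of $y_b$ occurs. By decreasing induction, $H_b$ is non-zero and its lowest exponent of $y_b$ is exactly~$d_b$.

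By Lemma~\ref{l:zeros}, $H_b$ is divisible by each of the pairwise coprime factors $(y_b-y_c)^{e(\sigma_b,\sigma_c)}$, $c>b$. So its highest exponent of $y_b$ exceeds the lowest by at least $\sum_{c>b}e(\sigma_b,\sigma_c)$. Combining this with Lemma~\ref{l:ends}(b), we get
\[ d_b+\sum_{c>b}e(\sigma_b,\sigma_c)\ \leq\ N_{i_b}(r_b)-r_b+\sum_{c>b,\ i_c\sim i_b}r_br_c. \]
By the definition of $e$, this says that $d_b+\sum_{c>b}(\sigma_b|\sigma_c)\leq N_{i_b}(r_b)-r_b$. Since $(\sigma_b|\sigma_b)=2r_b$, it follows that
\[ J_b\ \leq\ N_{i_b}(r_b)-\sum_{c=1}^p(\sigma_b|\sigma_c)\ =\ P_\nu(\sigma_b). \]
We have shown that $\nu$, with the riggings $J_b$, is an element $\rc$ of $\RC(R)$, and that our placement is its standard placement. The integers $d_b$ are then those of~(\ref{e:rho}).

\subsection{The negative powers of $t$ drop out}
It is here that the choice of the color word is used. By (\ref{e:start}), (\ref{e:iter}), and Lemma~\ref{l:place} with $k=1$,
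\[ o\big(\xi_b,(i_b,1)\big)\ \geq\ 1+\sum_{a<b}\big(\sigma_a\,\big|\,(i_b,1)\big)\ \geq\ 0. \]
By Lemma~\ref{l:ends}(a), this means that $\xi_b\circ(f_{i_b}\otimes t^s)=0$ for all $s<0$. The factors in any term of $X_{i_b}(r_b,d_b)$ commute, so $\xi_b$ kills every term that involves a negative power of~$t$. In other words,
\[ \xi_{b+1}=\xi_b\circ x_{i_b}(r_b,d_b)\qquad\text{for $1\leq b\leq p$.} \]
Therefore $\xi(\rho_\rc w)=\xi_{p+1}(w)$, which is non-zero by~(\ref{e:end}). This completes the proof of Proposition~\ref{p:key}, and so of Theorem~\ref{t:main}. \hfill$\Box$

\section{Consequences and a remaining question}\label{s:conseq}
\noindent
The monomial $\rho_\rc$ depends only on the strings and riggings of $\rc$, and not on $R$ or the points~$z_q$. This lets the same elements of $U(\n[t])$ serve for several related modules.

\subsection{Related modules}
Recall that the \emph{global Weyl module} $\mathbb W(\lambda)$ is a graded free module over a graded polynomial algebra $\mathcal A(\lambda)$ that commutes with the action of~$\g[t]$. Its quotient by the augmentation ideal of $\mathcal A(\lambda)$ is $W(\lambda)$ (see \cite[Theorem~3.2]{fmo}).

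\begin{corollary}
Let $\mathcal M(R)$ be the family of elements $u\rho_\rc$ in Theorem~\ref{t:main}(B). Write $\mathcal M(\lambda)$ for this family in the case when all $\ell_q$ are~$1$.
\begin{enumerate}[(a)]
\item For every choice of distinct points $z_q$, the vectors $\mathcal M(R)\,v$ form a basis of the tensor product $T$ of~\S\ref{ss:fusion}.
\item The family $\mathcal M(R)$ is contained in $\mathcal M(\lambda)$. Thus the natural surjection $W(\lambda)\to F(R)$ maps a part of the basis of $W(\lambda)$ bijectively onto the basis of $F(R)$.
\item Applied to the generator of $\mathbb W(\lambda)$, the family $\mathcal M(\lambda)$ gives a basis of $\mathbb W(\lambda)$ over $\mathcal A(\lambda)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The elements of $\mathcal M(R)$ are homogeneous and give a basis of the associated graded space of~$T$, whence~(a). For (b), observe that $N_i(r)\leq\langle\lambda,\alpha_i^\vee\rangle$, so the vacancy numbers for $R$ are at most those for $W(\lambda)$. In (c), the vectors generate by the graded Nakayama lemma, and their number is the rank of the free module.
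\end{proof}

\subsection{On PBW monomials}\label{ss:pbw}
The bases of \cite{cl,ra} consist of single PBW monomials in root vectors, and ours in general do not. Whether bases of that stricter form have a closed description in types $B$ and $D$ is a question that we leave open.

The following example shows that the inductive method of those papers does not extend. Take $\g=\mathfrak{so}_6$, and let $\lambda$ be the sum of the two spin weights. Then $W(\lambda)$ is the adjoint representation in grade $0$ together with the trivial representation in grade~$1$. On restriction to $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$, the weights $(2,0)$ and $(0,2)$ are both maximal, and both occur in grade~$0$. A graded filtration by local Weyl modules of $\mathfrak{so}_4[t]$ would therefore have a quotient generated in grade $0$ for each of these two weights. Each of these quotients is non-zero in grade~$1$. But $W(\lambda)$ is one dimensional in that grade, so there is no such filtration.

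\end{document}
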